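\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On-Line Balancing with a Moving Wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Uniformly random vectors from $\{-1,+1\}^n$ are revealed one by one, and each must be given a sign at once. Bansal and Spencer showed how to make the signed sum $O(\sqrt n)$ in the $L^\infty$ norm with high probability. We give a short, self-contained proof. For each $p\ge1$, one deterministic greedy rule achieves norm less than $72p\sqrt n$ at any prescribed time, except with probability at most $\exp(-n^{p/(p+1)})$.
\end{abstract}

\section{Introduction}

Carole is shown vectors $v_1,v_2,\ldots$, drawn independently and uniformly from $\{-1,+1\}^n$. She has to attach a sign $x_t\in\{-1,+1\}$ to $v_t$ before she is shown $v_{t+1}$. After $t$ rounds her position is
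\[ P_t=x_1v_1+\cdots+x_tv_t, \]
and she would like the value $V(n,t)=|P_t|_\infty$ to be small.

If she tosses a coin for each sign, a typical coordinate of $P_n$ has order $\sqrt n$, but the worst has order $\sqrt{n\log n}$. The main theorem of Bansal and Spencer \cite[Theorem 2.1]{BS20} removes the logarithm. For any fixed $\gamma<1$, it gives a strategy with $V(n,n)=O(\sqrt n)$ except with probability $\exp(-\Omega(n^\gamma))$. This order cannot be improved, even off-line. With a second, more elaborate strategy they reach the same order at any prescribed time $t$, however large \cite[Theorem 3.4]{BS20}.

We obtain both results from one argument, which takes about a page (Section~\ref{s:analysis}). It uses the inequalities of Bernoulli, H\"older and Markov and nothing else. Our strategy is a variant of theirs. Since their main theorem is phrased for one particular strategy, Section~\ref{s:fixed} shows that the same calculation covers that strategy too.

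\subsection{Three Proofs}

We know of three routes to the $O(\sqrt n)$ bound with an exponentially small probability of failure.

\emph{A fixed barrier.} Bansal and Spencer play greedily against an inverse-power potential, suggested by the barrier method of Batson, Spielman and Srivastava \cite{BSS12}, and split its change into a linear and a quadratic part. We keep this plan. To compare the two parts they sort the coordinates into classes, find a dominant class, and apply the Littlewood--Offord lemma to it. Hajek's theorem \cite{Hajek82} then gives the tail bound. For large $t$ they interleave this rule with a majority rule, color the coordinates, and cut time into phases.

\emph{A stationary walk.} Altschuler and Tikhomirov \cite{AT26} run three Metropolis walks in a cube, tie them together by a coupling of Aden-Ali \cite{AA26}, and prove concentration for the curvature of a specially chosen density; see also Hmadi \cite{Hmadi26}. Their strategy is randomized. It handles any input fixed in advance, and over $T$ rounds it fails with probability $O(T\exp(-n/\mathrm{polylog}\,n))$. This is better than our bound for $T=n$, but it deteriorates with $T$.

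\emph{Regularization.} The work closest to ours is that of Wengiel \cite{W26}, who follows the gradient of a regularized $L^\infty$ norm and analyzes it by Fenchel estimates and a moment recursion. That theorem holds at any prescribed time and for all sub-exponential product inputs of unit variance, with the exponent $\gamma=1/2$. Related potentials for sparse inputs appear in \cite{AT26b,W26b}.

Neither our potential nor the recursion that ends our proof is new. The potential is the dual form of the $\ell_q$-regularized maximum, which Allen-Zhu, Liao and Orecchia \cite{ALO15} connected to the barrier method and Pesenti and Vladu \cite{PV23} applied to discrepancy. The recursion is the standard one behind \cite{Hajek82}. Our contribution is the short path between them. We never differentiate the potential with respect to the position, and we use no duality. One normalization, equation \eqref{eq:one} below, supplies every estimate, for every $\gamma<1$.

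We do not pursue the best constant; for this see \cite{FJLN26,JL26}.

\subsection{Chips and a Wall}

It helps to treat the two signs of a coordinate separately. Given a position $P\in\R^n$, put $2n$ chips on the line, at
\[ d_j=P(j),\qquad d_{n+j}=-P(j)\qquad (1\le j\le n). \]
The rightmost chip is then at $|P|_\infty$. Adding $y\in\{-1,+1\}^n$ to $P$ moves chip $i$ by $y_i$, where we set $y_{n+j}=-y_j$.

Carole builds a wall at some point $r$ to the right of all the chips. She pays $r$ for its location, and she pays a penalty for each chip that is close to it. Unlike the barrier of \cite{BS20}, this wall may be moved after every round, so no chip ever crosses it.

\section{Carole's Strategy}
\label{s:main}

Fix a real number $p\ge1$ and put $m=12p\sqrt n$. For a position $P$ and a wall $r>|P|_\infty$, define the closeness $z_i$ of chip $i$, and the moments $M_k$, by
\[ z_i=\frac{m}{r-d_i},\qquad M_k=\frac1{2n}\sum_{i=1}^{2n}z_i^k . \]
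The potential is the cost of the cheapest wall,
\begin{equation}\label{eq:phi}
\Phi(P)=\min_{r>|P|_\infty}\Big(r+\frac mp\,M_p\Big).
\end{equation}
The minimum is attained, as the cost tends to infinity at both ends of the range. Clearly $\Phi(P)>|P|_\infty$, and the choice $r=m$ shows that $\Phi(0)\le2m$.

In round $t$, Carole moves to whichever of $P_{t-1}+v_t$ and $P_{t-1}-v_t$ has the smaller potential, taking the first if there is a tie.

\subsection{A Rough Calculation}

This subsection is motivation only. We will see that the cheapest wall satisfies $M_{p+1}=1$. Imagine that $k$ chips, all equally close, account for this whole moment, so that each has $z^{p+1}=2n/k$. Leave the wall where it is and add a random vector. The linear part of the change in cost is the average of $k$ random signs. It has size about $1/\sqrt k$, and Carole can make it negative. The quadratic part is about $pz/m$, and since $p\ge1$,
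\[ \frac{pz}{m}\le\frac{\sqrt{2n/k}}{12\sqrt n}<\frac1{8\sqrt k}. \]
So the linear part wins for every $k$. In a real position many values of $z$ occur together, and a single use of Cauchy--Schwarz will deal with all of them.

\subsection{Analysis}
\label{s:analysis}

\begin{theorem}\label{thm:main}
Let $p\ge1$ and $\gamma=p/(p+1)$. For all $n\ge1$ and $t\ge0$, Carole's strategy satisfies
\[ \Pr\big[V(n,t)\ge72p\sqrt n\big]\le\exp(-n^\gamma). \]
\end{theorem}

The case $t=n$ is the main theorem of \cite{BS20}, whose exponent $1-2/p$ is smaller than $p/(p+1)$. The case of general $t$ is their theorem on arbitrary horizons.

We need two lemmas. The first is deterministic and describes a single move. The second is the only place where the distribution of $v_t$ matters.

\begin{lemma}\label{l:step}
For every position $P$ there are a vector $a\in\R^n$ and a number $Q$ such that
\[ \Phi(P+y)-\Phi(P)\le\ip ay+Q\qquad\text{for all }y\in\{-1,+1\}^n, \]
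and
\begin{enumerate}
\item $\frac16n^{-1/2}\le Q\le\frac14n^{1/2-\gamma}$;
\item $|a|_2\ge3Q$ if $\Phi(P)\ge3m$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:random}
Let $v$ be uniform in $\{-1,+1\}^n$. If $0<u\le1/20$ and $|b|_2\ge3u$, then $\E\,e^{u-|\ip bv|}\le e^{-u/2}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\lambda=n^{\gamma-1/2}/5$ and $W_t=\exp\big(\lambda(\Phi(P_t)-3m)\big)$. Condition on the first $t-1$ rounds, and take $a$ and $Q$ from Lemma~\ref{l:step} for $P=P_{t-1}$. Then $u=\lambda Q$ lies between $1/(30\sqrt n)$ and $1/20$. Since Carole takes the better sign,
\[ W_t\le W_{t-1}\,e^{u-|\ip{\lambda a}{v_t}|}. \]
If $\Phi(P_{t-1})<3m$, this gives $W_t\le e^{1/20}$. Otherwise Lemma~\ref{l:random} applies with $b=\lambda a$, and the last factor has mean at most $e^{-1/(60\sqrt n)}\le1-1/(61\sqrt n)$. Hence
\[ \E W_t\le\Big(1-\frac1{61\sqrt n}\Big)\E W_{t-1}+e^{1/20}. \]
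As $W_0\le1$ and $61e^{1/20}<65$, induction gives $\E W_t\le65\sqrt n$ for all $t$. If $V(n,t)\ge72p\sqrt n=6m$, then $W_t\ge e^{3\lambda m}\ge e^{7n^\gamma}$. By Markov's inequality, this has probability at most $65\sqrt n\,e^{-7n^\gamma}\le e^{-n^\gamma}$.
\end{proof}

\paragraph{Proof of Lemma \ref{l:step}.}
Let $r$ be the cheapest wall for $P$. The derivative of the cost in \eqref{eq:phi} with respect to $r$ is $1-M_{p+1}$, so
\begin{equation}\label{eq:one}
M_{p+1}=1.
\end{equation}
As $M_k^{1/k}$ is nondecreasing in $k$, and $p+1\ge2$, it follows that
\begin{equation}\label{eq:moments}
M_2,\,M_p\le1\le M_{p+2},\,M_{2p+2}
\qquad\text{and}\qquad
\max_iz_i\le(2n)^{1/(p+1)}\le\sqrt2\,n^{1-\gamma}.
\end{equation}

Now add $y$ and \emph{keep the same wall}, which can only overestimate $\Phi(P+y)$. The gap $r-d_i$ is multiplied by $1-h_i$, where $h_i=z_iy_i/m$. By \eqref{eq:moments} we have $p|h_i|\le p\sqrt{2n}/m<1/2$, so all the gaps stay positive. Bernoulli's inequality gives
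\begin{equation}\label{eq:bern}
(1-h)^{-p}\le\frac1{1-ph}\le1+ph+2p^2h^2\qquad\text{for }p|h|\le1/2.
\end{equation}
Therefore
\[ \Phi(P+y)-\Phi(P)\le\frac mp\cdot\frac1{2n}\sum_{i=1}^{2n}z_i^p\,(ph_i+2p^2h_i^2)=\ip ay+Q, \]
where
\[ a_j=\frac{z_j^{p+1}-z_{n+j}^{p+1}}{2n},\qquad Q=\frac{2p}{m}M_{p+2}=\frac{M_{p+2}}{6\sqrt n}. \]
Part 1 follows from \eqref{eq:moments}, because $1\le M_{p+2}\le M_{p+1}\max_iz_i\le\sqrt2\,n^{1-\gamma}$.

For part 2, suppose that $\Phi(P)\ge3m$. Then $r\ge2m$, because $M_p\le1$. One of the chips $j$ and $n+j$ is at or to the left of the origin, so it has closeness at most $1/2$. Thus one of $A=z_j^{p+1}$ and $B=z_{n+j}^{p+1}$ is at most $1/4$, and $(A-B)^2\ge A^2+B^2-(A+B)/2$. Summing over $j$,
\[ 4n\,|a|_2^2\ \ge\ 2M_{2p+2}-M_{p+1}\ \ge\ M_{2p+2}. \]
Finally, by Cauchy--Schwarz and $M_2\le1$,
\[ M_{2p+2}\ \ge\ M_2M_{2p+2}\ \ge\ M_{p+2}^2\ =\ 36n\,Q^2. \]
Hence $|a|_2\ge3Q$. \qed

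\paragraph{Proof of Lemma \ref{l:random}.}
Scaling $b$ down only increases the expectation, so assume $|b|_2=3u$, and let $Y=\ip bv$. Then $\E Y^2=9u^2$ and $\E Y^4\le3(\E Y^2)^2$. H\"older's inequality $(\E Y^2)^3\le(\E|Y|)^2\,\E Y^4$ now gives Khintchine's bound $\E|Y|\ge\sqrt3\,u$. Since $e^{-s}\le1-s+s^2/2$ for $s\ge0$, and $u\le1/20$,
\[ \E\,e^{-|Y|}\le1-\sqrt3\,u+\tfrac92u^2\le1-\tfrac32u\le e^{-3u/2}. \]
Multiplying by $e^u$ gives the lemma. \qed

\section{A fixed wall}
\label{s:fixed}

The proof of Theorem~\ref{thm:main} is complete. For the reader who wants the result for the very strategy of \cite{BS20}, we repeat the calculation with their potential. Put $R=\sqrt{cn}$. For a position $P=(d_1,\ldots,d_n)$ with $|P|_\infty<R$, redefine
\[ z_j=\frac1{1-d_j^2/R^2},\qquad M_k=\frac1n\sum_{j=1}^nz_j^k . \]
Their potential is $\Psi(P)=M_p$, and their strategy takes the sign that makes it smaller. They suggest $p=4$ and $c=10^5$, and these values are allowed below.

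\begin{theorem}
Let $p\ge3$ and $c\ge5000p^2$. With probability at least $1-(2n+1)\exp(-n^{1-2/p}/2)$, this strategy keeps $V(n,t)<\sqrt{cn}$ for all $t\le n$.
\end{theorem}

\begin{proof}
In place of \eqref{eq:one}, suppose that $M_p\le3^p$. Then $M_2\le9$ and $1\le z_j\le3n^{1/p}$. Adding $y$ multiplies $1/z_j$ by $1-h_j$, where $h_j=z_j(2d_jy_j+1)/R^2$. As $R\ge70p\sqrt n$, we have $|h_j|\le2.1z_j/R\le1/(2p)$. So $|P+y|_\infty<R$, and \eqref{eq:bern} gives $\Psi(P+y)-\Psi(P)\le\ip ay+Q$ with
\[ a_j=\frac{2p\,d_jz_j^{p+1}}{nR^2},\qquad Q=\frac{10p^2}{R^2}M_{p+2}. \]
Put $\lambda=3^{-p}n^{1-2/p}$. Since $M_{p+2}\le9n^{2/p}3^p$, we have $\lambda Q\le90p^2/c\le1/20$.

Suppose also that $M_p\ge2^p$. Then $M_{2p+2}^{1/(2p+2)}\ge2$, so $M_{2p+1}\le M_{2p+2}^{1-1/(2p+2)}\le M_{2p+2}/2$. Using $d_j^2/R^2=1-1/z_j$ and then Cauchy--Schwarz,
\[ |a|_2^2=\frac{4p^2}{nR^2}\big(M_{2p+2}-M_{2p+1}\big)\ge\frac{2p^2}{nR^2}\cdot\frac{M_{p+2}^2}{M_2}\ge\frac{c}{450p^2}\,Q^2\ge9Q^2 . \]

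Stop the game the first time $\Psi$ exceeds $3^p$, and let $W_t=\exp\big(\lambda(\Psi(P_t)-2^p)\big)$ in the stopped game. A round that starts with $\Psi<2^p$ ends with $W_t\le e^{1/20}<2$. A round that starts with $2^p\le\Psi\le3^p$ does not increase $W$ in expectation, by Lemma~\ref{l:random}. Hence $\E W_n\le2n+1$. If the game is stopped by time $n$, then $W_n\ge\exp(\lambda(3^p-2^p))\ge\exp(n^{1-2/p}/2)$, and Markov's inequality finishes the proof.
\end{proof}

\end{document}
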